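\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pirashvili's conjecture fails for Lie 2-algebras}
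\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirashvili conjectured that a finite-dimensional complex Lie algebra with vanishing Leibniz homology is semisimple. We show that the extension of this statement to Lie 2-algebras is false. We construct a finite-dimensional crossed module of Lie algebras whose Leibniz homology vanishes in every positive degree and whose cokernel is $\fsl_4\ltimes\C^4$. The vanishing is caused by the characteristic class of the crossed module. More generally, for every even $m\geq4$, the Lie algebra $\fsl_m\ltimes\C^m$ is the degree zero part of a finite-dimensional minimal $L_\infty$-algebra with no coadjoint cohomology. The conjecture for ordinary Lie algebras is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Leibniz homology, introduced by Loday \cite[\S10.6]{Loday}, is obtained from Chevalley-Eilenberg homology by replacing exterior powers with tensor powers. Ntolo \cite{Ntolo} and Pirashvili \cite{Pirashvili94} proved that a semisimple Lie algebra has no Leibniz homology in positive degrees. The converse is known as the weak conjecture of Pirashvili, see \cite{Pirashvili13,BurdeWagemann}.

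\begin{conjecture*}
Let $\g$ be a finite-dimensional complex Lie algebra. If $HL_p(\g)=0$ for every $p>0$, then $\g$ is semisimple.
\end{conjecture*}

The hypothesis is equivalent to the vanishing of the coadjoint cohomology $H^\bullet(\g,\g^*)$ \cite{Pirashvili13}. It forces $\g$ to be perfect and then, by Poincar\'e duality, to have no center, no outer derivations and no infinitesimal deformations. Non-semisimple Lie algebras satisfying some of these conditions have been studied in \cite{Benayadi,BurdeWagemann} and, more recently, in \cite{GOR}. None is known to satisfy the full hypothesis.

Both forms of the hypothesis make sense for strict Lie 2-algebras, that is, for crossed modules $\partial:\fe\to\h$, and the second one makes sense for any finite-dimensional $L_\infty$-algebra. In this setting the role of the Lie algebra is played by the degree zero cohomology $\coker(\partial)$, and one is led to ask whether the vanishing forces $\coker(\partial)$ to be semisimple. We do not know a place where this question has been posed in print. Our main result answers it in the negative.

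\begin{theorem*}
Let $V=\C^4$. There is a crossed module of Lie algebras $\fx=(\partial:\fe\to\h)$, with $\dim\fe=10$ and $\dim\h=25$, such that:
\begin{enumerate}
\item $\coker(\partial)=\fsl_4\ltimes V$ and $\ker(\partial)=\wedge^3V$,
\item the coadjoint cohomology of $\fx$ vanishes in every degree,
\item $HL_p(\fx)=0$ for every $p>0$.
\end{enumerate}
\end{theorem*}

The minimal model of $\fx$ is the first member of an infinite family.

\begin{theorem*}
Let $m\geq4$ be even and $V=\C^m$. There is a minimal $L_\infty$-algebra $\g_m$, given by $\fsl_m\ltimes V$ in degree $0$ and by $\wedge^{m-1}V$ in degree $3-m$, whose coadjoint cohomology vanishes in every degree.
\end{theorem*}

The mechanism is the following. Up to the cohomology of $\fsl_m$, the Lie algebra $\fsl_m\ltimes V$ has a single coadjoint class, the differential of the volume form of $V$. The exterior product $\wedge^{m-1}V\to\wedge^{m-1}V$, regarded as a higher bracket, kills this class. It also creates infinitely many new cochains, but only seven of them are $\fsl_m$-invariant, and they cancel. For $m=4$ the higher bracket is the characteristic class of $\fx$, which is computed from the curvature of a linear splitting. This class is indispensable: a Lie 2-algebra with zero characteristic class is a counterexample only if its degree zero cohomology already contradicts the conjecture above (Proposition \ref{prop:split}).

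We stress that we fall short of the conjecture itself. The results of this paper neither prove nor disprove it for ordinary Lie algebras. They show that a proof would have to use a property of Lie algebras which finite-dimensional crossed modules do not share.

The plan of the paper is as follows. Section \ref{sec:background} fixes our conventions on coadjoint cohomology. In Section \ref{sec:family} we construct the algebras $\g_m$ and prove Theorem \ref{thm:family}. Section \ref{sec:leibniz} relates coadjoint cohomology with Leibniz homology for differential graded Lie algebras. In Section \ref{sec:crossed} we construct the crossed module $\fx$, prove Theorem \ref{thm:main} and discuss the role of the characteristic class.

\section{Background material}\label{sec:background}

All vector spaces are complex, differentials have degree $+1$, and the Koszul sign rule is in force.

\subsection{$L_\infty$-algebras and coadjoint cohomology}

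Let $\g$ be a finite-dimensional vector space graded in non-positive degrees. An \textbf{$L_\infty$-structure} on $\g$ is a derivation $d$ of degree $1$, with $d^2=0$, of the free graded commutative algebra
$$C(\g):=S(\g[1]^*),$$
see \cite{LadaMarkl}. Elements of degree $-i$ in $\g$ correspond to generators of degree $i+1$, so $C(\g)$ is finite-dimensional in each degree. The $q$-ary bracket is dual to the part of $d$ which takes generators to words of length $q$. One calls $\g$ \textbf{minimal} if the unary bracket is zero, and a \textbf{Lie 2-algebra} if it is concentrated in degrees $-1$ and $0$.

For a free graded commutative algebra $B$, let $\Omega^1_B$ be its module of K\"ahler differentials and $\delta:B\to\Omega^1_B$ the universal derivation, which we take to have degree zero. Thus $\Omega^1_B$ is free on the symbols $\delta x$, where $x$ runs over the generators, and
$$\delta(ab)=\delta(a)\,b+a\,\delta(b).$$
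A differential on $B$ extends uniquely to a module differential on $\Omega^1_B$ with $d\delta=\delta d$. This construction is functorial for morphisms of differential graded algebras.

\begin{definition}
The \textbf{coadjoint cohomology} of $\g$ is the cohomology of the complex $\Omega^1(\g):=\Omega^1_{C(\g)}$.
\end{definition}

The complex $\Omega^1(\g)=C(\g)\otimes\g[1]^*$ is the Chevalley-Eilenberg complex with coefficients in the dual of the adjoint representation up to homotopy. For a Lie algebra, $H^{p+1}(\Omega^1(\g))=H^p(\g,\g^*)$.

\begin{lemma}\label{lem:contractible}
Let $B$ be the free graded commutative algebra on elements $z_1,\dots,z_r$ and their differentials $dz_1,\dots,dz_r$. If $\Omega^1(\g)$ is acyclic, then so is $\Omega^1_{C(\g)\otimes B}$.
\end{lemma}

\begin{proof}
There is an isomorphism of complexes
$$\Omega^1_{C(\g)\otimes B}\cong\big(\Omega^1(\g)\otimes B\big)\oplus\big(C(\g)\otimes\Omega^1_B\big).$$
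Moreover, $\Omega^1_B$ is the tensor product of $B$ with the acyclic complex spanned by the elements $\delta z_i$ and $d\delta z_i$. Both summands are acyclic by the K\"unneth formula.
\end{proof}

\subsection{Reduction to invariants}

We use the following form of a classical fact, cf. \cite{HochschildSerre}.

\begin{lemma}\label{lem:invariants}
Let $\fs$ be a semisimple Lie algebra and $(M,D)$ a complex of $\fs$-modules which is finite-dimensional in each degree. The total complex of $C(\fs,M)=\wedge\fs^*\otimes M$ has cohomology $H(\fs)\otimes H(M^{\fs},D)$.
\end{lemma}

\begin{proof}
Write $M=M^{\fs}\oplus M'$, where $M'$ is the sum of the non-trivial isotypic components. Since $D$ is equivariant, this is a decomposition of complexes. By Whitehead's theorem $H(\fs,M'^{\,q})=0$ for every $q$. The double complex $C(\fs,M')$ has finitely many columns, hence its total complex is acyclic. Finally, $C(\fs,M^{\fs})=C(\fs)\otimes M^{\fs}$ as complexes.
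\end{proof}

\section{A family of $L_\infty$-algebras without coadjoint cohomology}\label{sec:family}

Throughout this section $m\geq4$ is even, $V=\C^m$ and $\fs=\fsl_m$. Indices run from $1$ to $m$, and repeated indices are summed.

\subsection{Construction}

Consider the free graded commutative algebra on the following generators:
\begin{itemize}
\item the entries $\sigma^i_j$ of a traceless matrix, of degree $1$,
\item elements $\xi^i$, of degree $1$,
\item elements $k_i$, of degree $m-2$.
\end{itemize}
Put
$$v:=\xi^1\cdots\xi^m,\qquad \nu_i:=(-1)^{i-1}\xi^1\cdots\widehat{\xi^i}\cdots\xi^m.$$
Since $m$ is even, $k_i$ and $v$ are even, whereas $\nu_i$ is odd. The product $\xi^j\nu_i$ equals $v$ for $j=i$ and is zero otherwise. Define a derivation $d$ by
\begin{equation}\label{eq:d}
d\sigma^i_j=-\sigma^i_l\sigma^l_j,\qquad d\xi^i=-\sigma^i_j\xi^j,\qquad dk_i=\sigma^j_ik_j+\nu_i.
\end{equation}

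\begin{lemma}
One has $d^2=0$.
\end{lemma}

\begin{proof}
The first two formulas in \eqref{eq:d} give the Chevalley-Eilenberg differential of $\fsl_m\ltimes V$. Since $\sigma$ is traceless, $dv=0$. Differentiating the products $\xi^j\nu_i$ we get $\xi^j\,d\nu_i=-\sigma^j_iv$ for all $i,j$. As $d\nu_i$ is linear in $\sigma$ and has degree $m-1$ in $\xi$, this determines it:
\begin{equation}\label{eq:dnu}
d\nu_i=\sigma^j_i\nu_j.
\end{equation}
Therefore
$$d^2k_i=-\sigma^j_l\sigma^l_ik_j-\sigma^j_i(\sigma^l_jk_l+\nu_j)+\sigma^j_i\nu_j=0.\qedhere$$
\end{proof}

\begin{definition}
We denote by $\g_m$ the minimal $L_\infty$-algebra whose Chevalley-Eilenberg algebra is given by \eqref{eq:d}.
\end{definition}

In degree zero $\g_m$ is the Lie algebra $\fsl_m\ltimes V$, whose radical is $V$. In degree $3-m$ it is the module $V^*\cong\wedge^{m-1}V$, on which $V$ acts trivially. Its only higher bracket has $m-1$ entries and is a non-zero multiple of the exterior product of $m-1$ vectors in $V$.

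Write $\tau^i_j:=\delta\sigma^i_j$, $\eta^i:=\delta\xi^i$ and $\kappa_i:=\delta k_i$. Applying $\delta$ to \eqref{eq:d} yields
\begin{align*}
d\tau^i_j&=-\sigma^i_l\tau^l_j-\tau^i_l\sigma^l_j,\\
d\eta^i&=-\sigma^i_j\eta^j-\tau^i_j\xi^j,\\
d\kappa_i&=\sigma^j_i\kappa_j+\tau^j_ik_j+\delta\nu_i.
\end{align*}
Let $A$ be the algebra generated by the $\xi^i$ and the $k_i$, and let
$$M:=A\otimes\mathrm{span}\{\tau^i_j,\eta^i,\kappa_i\},$$
so that $\Omega^1(\g_m)=\wedge\fs^*\otimes M$. The terms containing $\sigma$ in the formulas above form the Chevalley-Eilenberg differential of $\fs$ with coefficients in $M$, for the action indicated by the position of the indices. The remaining terms define an equivariant differential $D$ on $A$ and on $M$, namely
\begin{equation}\label{eq:D}
\begin{gathered}
D\xi^i=0,\qquad Dk_i=\nu_i,\\
D\tau^i_j=0,\qquad D\eta^i=-\tau^i_j\xi^j,\qquad D\kappa_i=\tau^j_ik_j+\delta\nu_i.
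\end{gathered}
\end{equation}
Hence $\Omega^1(\g_m)$ is the total complex of $C(\fs,M)$. On $\fs$-invariant elements of $A$ and $M$ one has $d=D$.

\subsection{Invariant cochains}

Consider the invariant elements
$$u:=k_i\xi^i\in A,$$
$$\alpha:=k_i\eta^i,\qquad \beta:=\kappa_i\xi^i,\qquad \gamma:=k_i\tau^i_j\xi^j,\qquad w:=\delta v=\eta^i\nu_i.$$
Note that $u$ has odd degree $m-1$.

\begin{proposition}\label{prop:basis}
The space $M^{\fs}$ has dimension $8$, with the following basis:
$$\begin{array}{c|cccc}
\text{degree}&m-1&m&2m-2&2m-1\\ \hline
\text{elements}&\alpha,\ \beta&w,\ \gamma&u\alpha,\ u\beta&v\alpha,\ u\gamma
\end{array}$$
\end{proposition}

\begin{proof}
Let $W$ be the span of the $k_i$. The span of the $\xi^i$ is then $W^*$, and $A$ is the direct sum of the $\GL(W)$-modules
$$A^{a,b}:=S^aW\otimes\wedge^bW^*,\qquad a\geq0,\quad 0\leq b\leq m.$$
For $a\geq0$ and $0\leq b\leq m-1$, denote by $[a,b]$ the irreducible module with highest weight $(a,0,\dots,0,-1,\dots,-1)$, in which $-1$ appears $b$ times. Pieri's rule gives
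$$A^{a,b}=[a,b]\oplus[a-1,b-1],\qquad a\geq1,\quad1\leq b\leq m-1.$$
In the remaining cases, $A^{a,0}=[a,0]$, $A^{0,b}=[0,b]$ for $b<m$, $A^{a,m}=[a-1,m-1]$ for $a\geq1$, and $A^{0,m}=\det^{-1}$. Thus $A$ consists of $\det^{-1}$ and of two copies of each $[a,b]$, lying in $A^{a,b}$ and $A^{a+1,b+1}$.

Two irreducible $\GL(W)$-modules are isomorphic over $\fs$ exactly when their highest weights differ by a multiple of $(1,\dots,1)$. Since $m\geq3$, the module $[a,b]$ restricts to:
\begin{itemize}
\item $W$ if and only if $(a,b)=(1,0)$ or $(a,b)=(0,m-1)$,
\item $W^*$ if and only if $(a,b)=(0,1)$,
\item the adjoint module if and only if $(a,b)=(1,1)$.
\end{itemize}
The elements $\eta^i$, $\kappa_i$ and $\tau^i_j$ span copies of $W^*$, of $W$ and of the adjoint module, respectively. By Schur's lemma, $M^{\fs}$ is the sum of eight lines, one in each of the spaces
\begin{gather*}
A^{1,0}\eta,\quad A^{2,1}\eta,\quad A^{0,m-1}\eta,\quad A^{1,m}\eta,\\
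A^{0,1}\kappa,\quad A^{1,2}\kappa,\qquad A^{1,1}\tau,\quad A^{2,2}\tau.
\end{gather*}
These spaces contain, in the same order, the invariants
$$\alpha,\quad u\alpha,\quad w,\quad v\alpha,\qquad \beta,\quad u\beta,\qquad\gamma,\quad u\gamma.$$
All of them are non-zero. Indeed, up to sign, the coefficients of $\eta^1$ in the first four are $k_1$, $uk_1$, $\nu_1$ and $vk_1$. The coefficients of $\kappa_1$ in the next two are $\xi^1$ and $u\xi^1$, and the coefficients of $\tau^1_2$ in the last two are $k_1\xi^2$ and $uk_1\xi^2$.
\end{proof}

\subsection{Vanishing}

We can now prove the main result of this section.

\begin{theorem}\label{thm:family}
For every even $m\geq4$ the complex $\Omega^1(\g_m)$ is acyclic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:invariants} it is enough to show that $(M^{\fs},D)$ is acyclic. Since $\nu_i$, $\xi^i$ and $\eta^i$ are odd, \eqref{eq:D} gives
$$Du=\nu_i\xi^i=-mv,\qquad D\alpha=\nu_i\eta^i-\gamma=-w-\gamma.$$
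Also $\delta u=\alpha+\beta$, so that $D(\alpha+\beta)=\delta(Du)=-mw$. Therefore
\begin{equation}\label{eq:low}
D\alpha=-w-\gamma,\qquad D\beta=(1-m)w+\gamma.
\end{equation}
The determinant of \eqref{eq:low} is $-m$.

Next, $uv=0$ and $v\beta=0$, because $v\xi^i=0$ for every $i$. Applying $\delta$ to the first identity we get $(\alpha+\beta)v+uw=0$, that is,
$$uw=-v\alpha.$$
Combining this with \eqref{eq:low} and the fact that $u$ is odd, we obtain
\begin{equation}\label{eq:high}
\begin{aligned}
D(u\alpha)&=-m\,v\alpha+uw+u\gamma=-(m+1)\,v\alpha+u\gamma,\\
D(u\beta)&=-m\,v\beta+(m-1)\,uw-u\gamma=-(m-1)\,v\alpha-u\gamma.
\end{aligned}
\end{equation}
The determinant of \eqref{eq:high} is $2m$.

By Proposition \ref{prop:basis}, $D$ maps the part of $M^{\fs}$ of degree $m-1$ isomorphically onto that of degree $m$, and the part of degree $2m-2$ isomorphically onto that of degree $2m-1$. These four degrees are distinct and exhaust $M^{\fs}$, which is therefore acyclic.
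\end{proof}

\begin{example}[\textbf{The underlying Lie algebra}]\label{ex:underlying}
The complex $\Omega^1(\fsl_m\ltimes V)$ is the subcomplex of $\Omega^1(\g_m)$ in which neither $k_i$ nor $\kappa_i$ appears. Among the eight invariants only $w$ lies in it. By Lemma \ref{lem:invariants},
$$H(\Omega^1(\fsl_m\ltimes V))=H(\fsl_m)\otimes\C w\neq0.$$
In $\Omega^1(\g_m)$ the element $w$ is the coboundary of $-\frac1m\delta u$.
\end{example}

\section{Leibniz homology of differential graded Lie algebras}\label{sec:leibniz}

For Lie algebras, the passage from coadjoint cohomology to Leibniz homology is due to Pirashvili \cite{Pirashvili94,Pirashvili13}, and the description of Loday's complex through a differential graded Lie algebra goes back to Loday and Pirashvili \cite{LodayPirashvili}. We need both in the graded case, so we include the argument.

\subsection{The Leibniz complex}

Let $(\g,\partial)$ be a finite-dimensional differential graded Lie algebra in non-positive degrees. We write $sx$ for the element of $s\g:=\g[1]$ corresponding to $x\in\g$. Let $\mathbb{L}(s\g)$ be the free graded Lie algebra on $s\g$, and define
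$$\fE:=\g\ltimes\mathbb{L}(s\g),\qquad [x,sy]=(-1)^{|x|}s[x,y],\qquad \partial(sx)=x-s(\partial x).$$
This is a differential graded Lie algebra containing $\g$, and $[sx,y]=s[x,y]$. The last identity shows that $\partial[sx,sy]$ has no component in $s\g$. It follows that
$$\fk:=[\mathbb{L}(s\g),\mathbb{L}(s\g)]$$
is a differential ideal of $\fE$. It is concentrated in degrees $\leq-2$, and $\fE/\fk=\g\ltimes s\g$ is the cone of $\g$.

\begin{definition}
The \textbf{Leibniz complex} of $\g$ is $CL(\g):=\C\otimes_{U\g}U\fE$, and the \textbf{Leibniz homology} of $\g$ is $HL_p(\g):=H^{-p}(CL(\g))$.
\end{definition}

Since $U\fE=U\g\otimes T(s\g)$, the underlying space of $CL(\g)$ is the tensor algebra $T(s\g)$. If $\g$ is a Lie algebra, the differential sends $sx_1\cdots sx_p$ to
$$\sum_{i<j}(-1)^{j-1}sx_1\cdots s[x_i,x_j]\cdots\widehat{sx_j}\cdots sx_p,$$
with the bracket in position $i$. Up to an overall sign this is Loday's differential. In general one obtains the same formula with Koszul signs, plus the differential induced by that of $\g$.

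\subsection{A vanishing criterion}

\begin{proposition}\label{prop:leibniz}
If $\Omega^1(\g)$ is acyclic, then $HL_p(\g)=0$ for every $p>0$.
\end{proposition}

\begin{proof}
Let $N$ be $s\g$, viewed as a right differential graded $\g$-module with $sx\cdot y=s[x,y]$ and with differential $sx\mapsto-s(\partial x)$. The map
$$N\otimes_{U\g}U\fE\to CL(\g),\qquad sx\otimes a\mapsto1\otimes(sx)a,$$
is well defined because $[sx,y]=s[x,y]$. It is a chain map because $1\otimes xa=0$ for $x\in\g$. It is an isomorphism onto the tensors of positive length, so it suffices to show that $N\otimes_{U\g}U\fE$ is acyclic.

The complex $N\otimes_{U\g}U(\fE/\fk)$ is the Chevalley-Eilenberg chain complex of $\g$ with coefficients in $N$. Its graded dual is $\Omega^1(\g)$, so it is acyclic by hypothesis.

Let $J$ be the augmentation ideal of $U\fk$ and set $F^q:=U\fE\cdot J^q$. By the Poincar\'e-Birkhoff-Witt theorem, $U\fE$ is a free right $U\fk$-module. Hence there are isomorphisms of left differential graded $U\g$-modules
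$$F^q/F^{q+1}\cong U\fE\otimes_{U\fk}(J^q/J^{q+1})\cong U(\fE/\fk)\otimes(J^q/J^{q+1}),$$
where $U\g$ acts on the first factor only. These are free as graded $U\g$-modules. Consequently the complexes $N\otimes_{U\g}F^q$ form a filtration of $N\otimes_{U\g}U\fE$ whose quotients are
$$\big(N\otimes_{U\g}U(\fE/\fk)\big)\otimes(J^q/J^{q+1}).$$
All these quotients are acyclic. Since $F^q$ lies in degrees $\leq-2q$, the filtration is finite in each degree, and the result follows.
\end{proof}

\section{A crossed module with vanishing Leibniz homology}\label{sec:crossed}

In this section $V=\C^4$. A crossed module $\partial:\fe\to\h$ is regarded as a differential graded Lie algebra with $\fe$ in degree $-1$ and $\h$ in degree $0$.

\subsection{Construction}

Let
$$\h:=\fsl_4\ltimes(V\oplus\wedge^2V),$$
where $[a,b]=a\wedge b$ for $a,b\in V$, and $\wedge^2V$ commutes with $V\oplus\wedge^2V$. Let
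$$\fe:=\wedge^2V\oplus\wedge^3V$$
be the abelian Lie algebra on which $\fsl_4$ acts in the natural way, $\wedge^2V\subset\h$ acts trivially, and $a\in V$ acts by
$$a\cdot(\omega,\theta):=(0,a\wedge\omega).$$
The action of $V$ is $\fsl_4$-equivariant and the composite of any two such operators is zero, so $\fe$ is an $\h$-module. The map
$$\partial:\fe\to\h,\qquad(\omega,\theta)\mapsto\omega,$$
is $\h$-equivariant and its image acts trivially on $\fe$. Hence $\fx:=(\partial:\fe\to\h)$ is a crossed module, with
$$\dim\fe=10,\qquad\dim\h=25,\qquad\ker(\partial)=\wedge^3V,\qquad\coker(\partial)=\fsl_4\ltimes V.$$

\begin{theorem}\label{thm:main}
The complex $\Omega^1(\fx)$ is acyclic, and $HL_p(\fx)=0$ for every $p>0$.
\end{theorem}

\begin{proof}
The algebra $C(\fx)$ has generators $\sigma^i_j$, $\xi^i$, $z^{ij}$ of degree $1$, dual to $\fsl_4$, $V$ and $\wedge^2V\subset\h$. It has generators $y^{ij}$, $x^{ijl}$ of degree $2$, dual to the two summands of $\fe$. The elements $z^{ij}$, $y^{ij}$ and $x^{ijl}$ are skew-symmetric in their indices. As in Section \ref{sec:family}, the differential is the sum of the Chevalley-Eilenberg differential of $\fsl_4$ and of an equivariant derivation $D$ with $D\sigma^i_j=0$. After multiplying the families $z$, $y$ and $x$ by non-zero constants, we have
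\begin{gather*}
D\xi^i=0,\qquad Dy^{ij}=0,\qquad Dz^{ij}=y^{ij}-\xi^i\xi^j,\\
Dx^{ijl}=\xi^iy^{jl}+\xi^jy^{li}+\xi^ly^{ij}.
\end{gather*}
Define
$$\tilde x^{ijl}:=x^{ijl}+\xi^iz^{jl}+\xi^jz^{li}+\xi^lz^{ij}.$$
Then $D\tilde x^{ijl}=3\,\xi^i\xi^j\xi^l$. The linear map $\xi^i\xi^j\xi^l\mapsto\frac13\tilde x^{ijl}$ is $\fsl_4$-equivariant, and we let $k_i$ be the image of $\nu_i$ under it. Then $Dk_i=\nu_i$ and, by \eqref{eq:dnu},
$$dk_i=\sigma^j_ik_j+\nu_i.$$

Modulo decomposable elements, $\tilde x^{ijl}$ equals $x^{ijl}$ and $dz^{ij}$ equals $y^{ij}$. Thus $\sigma^i_j$, $\xi^i$, $k_i$, $z^{ij}$ and $dz^{ij}$ generate $C(\fx)$ freely. Comparing with \eqref{eq:d} we find an isomorphism of differential graded algebras
$$C(\fx)\cong C(\g_4)\otimes B,$$
where $B$ is free on the elements $z^{ij}$ and $dz^{ij}$ with $i<j$. By Theorem \ref{thm:family} and Lemma \ref{lem:contractible}, the complex $\Omega^1(\fx)$ is acyclic. The second statement follows from Proposition \ref{prop:leibniz}.
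\end{proof}

\begin{corollary}
There are finite-dimensional crossed modules with no Leibniz homology in positive degrees whose cokernels have radicals of arbitrarily large dimension.
\end{corollary}

\begin{proof}
For a direct product one has
$$\Omega^1(\g\times\g')\cong\big(\Omega^1(\g)\otimes C(\g')\big)\oplus\big(C(\g)\otimes\Omega^1(\g')\big).$$
Hence $\Omega^1$ of a product of $r$ copies of $\fx$ is acyclic, and Proposition \ref{prop:leibniz} applies. The radical of the cokernel has dimension $4r$.
\end{proof}

\subsection{The role of the characteristic class}

By \cite{BaezCrans}, a minimal Lie 2-algebra is the same as a Lie algebra $\g_0$, a $\g_0$-module $K$ and a cocycle $\varphi\in Z^3(\g_0,K)$. The class $[\varphi]\in H^3(\g_0,K)$ is its \textbf{characteristic class}.

\begin{remark}
The proof of Theorem \ref{thm:main} identifies $\g_4$ with the minimal model of $\fx$. The characteristic class can also be seen directly. The obvious linear section $\fsl_4\ltimes V\to\h$ has curvature $(a,b)\mapsto a\wedge b$ on $V$, and the curvature vanishes when one entry is in $\fsl_4$. Lift it to the $\fe$-valued form $(a,b)\mapsto(a\wedge b,0)$. The covariant differential of the lift takes values in $\ker(\partial)$ and is given by
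$$(a,b,c)\mapsto3\,a\wedge b\wedge c.$$
Up to a non-zero constant, this is the ternary bracket of $\g_4$.
\end{remark}

We finish by showing that, for Lie 2-algebras with zero characteristic class, the question reduces to the original one.

\begin{proposition}\label{prop:split}
Let $\g$ be a finite-dimensional minimal Lie 2-algebra with degree zero part $\g_0$ and zero characteristic class. If $\Omega^1(\g)$ is acyclic, then $HL_p(\g_0)=0$ for every $p>0$.
\end{proposition}

\begin{proof}
The algebra $C(\g)$ is obtained from $C(\g_0)$ by adjoining generators $k$ of degree $2$. The differential of $k$ is the sum of a term linear in these generators, given by the module structure, and of the corresponding component of $\varphi$. Since $\varphi$ is a coboundary, subtracting from each $k$ the corresponding component of a primitive removes the second term. The new generators then span a differential ideal, with quotient $C(\g_0)$. So $C(\g_0)$ is a retract of $C(\g)$ as a differential graded algebra.

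By functoriality, $\Omega^1(\g_0)$ is a retract of $\Omega^1(\g)$, and it is therefore acyclic. Now apply Proposition \ref{prop:leibniz}.
\end{proof}

\end{document}
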